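\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dLP}{d_{\mathrm{LP}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Rates of Convergence to the Curlicue Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_{\alpha,N}$ be the polygonal curve through the first $N$ partial sums of $N^{-1/2}\sum_n\exp(\pi in^2\alpha)$, where $\alpha$ is random with a density of bounded variation. We determine how fast the law of the whole curve approaches its limit in the space of continuous paths. The Wasserstein distance has exact order $N^{-1/3}$. The L\'evy--Prokhorov distance is $O(N^{-1/4})$, and this order is exact whenever an explicit theta series attached to the density is nonzero, as it is for every non-increasing density on $(0,1]$. This strengthens Cellarosi's theorem on the convergence of finite-dimensional distributions. The upper bounds come from the equidistribution of metaplectic horocycles in very thin boxes. The lower bounds come from a rigidity property of the curves.
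\end{abstract}

\section{Introduction}

For $\alpha\in\R$ and an integer $L\geq0$ let
\[
\mathcal S_\alpha(L):=\sum_{n=0}^{L-1}\exp(\pi in^2\alpha),
\]
and extend $\mathcal S_\alpha$ to real $L\ge0$ by linear interpolation. We study the \emph{curlicues}
\[
\gamma_{\alpha,N}(t):=N^{-1/2}\mathcal S_\alpha(tN),\qquad 0\le t\le1,
\]
as elements of $\mathcal C=\mathcal C([0,1],\C)$ with the uniform norm $\|\cdot\|$. The sums are $2$-periodic in $\alpha$. Given a probability measure $\lambda$ on $(-1,1]$, let $\PP_N$ be the law of $\gamma_{\alpha,N}$ when $\alpha$ has law $\lambda$.

Cellarosi \cite{C} proved that the finite-dimensional distributions of $\PP_N$ converge, and called the limits \emph{curlicue measures}. He first treated the measure $\mu_R$ on $(0,1]$ with density $\frac1{\log3}\big(\frac1{3-\alpha}+\frac1{1+\alpha}\big)$, and then, in the published version, every absolutely continuous $\lambda$. Our aim is to find the speed of convergence of the laws $\PP_N$ themselves.

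We use the two standard metrics; see \cite[Ch.~11]{Dud}. The \emph{Wasserstein distance} $\dW(\PP,\PP')$ is the infimum of $\mathbb E\|X-X'\|$ over couplings of $\PP$ and $\PP'$. It equals the supremum of $|\PP(F)-\PP'(F)|$ over $1$-Lipschitz functions $F$. The \emph{L\'evy--Prokhorov distance} $\dLP(\PP,\PP')$ is the infimum of those $\eps$ for which $\PP(A)\le\PP'(A^\eps)+\eps$ for all closed $A$, where $A^\eps$ is the $\eps$-neighborhood of $A$. By Strassen's theorem, it is also the infimum of those $\eps$ for which some coupling has $\mathbb P(\|X-X'\|>\eps)\le\eps$.

If $\lambda$ has a density of bounded variation, the series
\[
\vartheta(\lambda):=\sum_{n\in\Z}\int\exp(\pi in^2\alpha)\de\lambda(\alpha)
\]
converges absolutely, because its terms are $O(n^{-2})$.

\begin{theorem}[Main Theorem]\label{main}
There is a probability measure $\PP$ on $\mathcal C$ such that, for every $\lambda$ with a density of bounded variation and all sufficiently large $N$:
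\begin{itemize}
\item[(i)] $\dW(\PP_N,\PP)\asymp N^{-1/3}$;
\item[(ii)] $\dLP(\PP_N,\PP)\ll N^{-1/4}$;
\item[(iii)] if $\vartheta(\lambda)\neq0$, then $\dLP(\PP_N,\PP)\asymp N^{-1/4}$.
\end{itemize}
The implied constants depend only on $\lambda$. The lower bound in (i) holds for every probability measure $\lambda$.
\end{theorem}

\begin{cor}\label{cor:main}
If $\lambda$ is a measure on $(0,1]$ with a bounded non-increasing density, for instance $\mu_R$ or Lebesgue measure, then $\dW(\PP_N,\PP)\asymp N^{-1/3}$ and $\dLP(\PP_N,\PP)\asymp N^{-1/4}$.
\end{cor}

Indeed, such a $\lambda$ is a mixture of uniform measures on intervals $(0,b]$, and $\int_0^b\sin(\pi n^2\alpha)\de\alpha\ge0$, with strict inequality for $n=1$. Hence $\operatorname{Im}\vartheta(\lambda)>0$. For comparison, a random walk with independent bounded steps approaches Brownian motion at the rate $N^{-1/2}\log N$ \cite{KMT}.

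The limit law of $|\gamma_{\alpha,N}(1)|$ is due to Jurkat and van Horne \cite{JvH}, and that of $\gamma_{\alpha,N}(1)$ to Marklof \cite{M}. The closest later result is the invariance principle of Cellarosi and Marklof \cite{CM}. They prove weak convergence in $\mathcal C$, without a rate, for sums with an additional irrational linear phase, and they remark that their approach in principle extends to the rational case considered here. Subsequent work treats the tails of the limit laws \cite{CGO,CO} and sums in several variables \cite{GMO}. We know of no earlier bound, from above or below, for either distance in Theorem \ref{main}. Wasserstein rates for other arithmetic equidistribution problems appear in \cite{KU,Hum}.

From \cite{M,CM} we take the idea of reading theta sums along horocycles through the Shale--Weil representation, and of realizing the limit curve as a function on a homogeneous space; see also \cite{FK}. Effective equidistribution of horocycles is classical for smooth test functions \cite{Sar,Str}. Our test functions are rough, and we need estimates with no logarithmic loss, down to the scale at which equidistribution fails.

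\begin{remark}[Finite-dimensional distributions]
Changing $\lambda$ by $\delta$ in total variation changes $\PP_N$ by at most $\delta$. So (ii) gives $\PP_N\Rightarrow\PP$ for every absolutely continuous $\lambda$, and the marginals $\PP^{(k)}_{t_1,\dots,t_k}$ of $\PP$ are the curlicue measures of \cite{C}. For a density of bounded variation, (ii) also gives
\[
\lambda\{\alpha:(\gamma_{\alpha,N}(t_j))_{j=1}^k\in A\}\le\PP^{(k)}_{t_1,\dots,t_k}(A^\eps)+\eps,\qquad\eps=CN^{-1/4},
\]
and the same inequality with the two laws exchanged. Here $\C^k$ carries the maximum norm, $A$ is any Borel set, and $C$ does not depend on $k$, the times or $A$. We do not claim that this rate is optimal for fixed $k$.
\end{remark}

\begin{remark}[Origin of the exponents]
Informally, knowing a limit curve to accuracy $\eps$ locates it to accuracy $\eps^2$ and $\eps^4$ in the two directions transverse to the horocycle. The horocycle has length about $N^2$, so it can come $\eps$-close to most curves only if $N^2\eps^6\gg1$. This explains $1/3$. The exponent $1/4$ comes from the mean value of the theta function, which produces a bias of size $N^{-1/2}\eps^{-1}$ at resolution $\eps$. Displacements much smaller than $\eps$ cannot remove this bias, because the curve changes discontinuously across certain surfaces, which we call walls.
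\end{remark}

\begin{remark}
When $\vartheta(\lambda)=0$ we obtain only $N^{-1/3}\ll\dLP(\PP_N,\PP)\ll N^{-1/4}$, and we leave the exact order open. Our proof of (iii) gives no explicit lower constant.
\end{remark}

Section \ref{s:curves} constructs $\PP$ and studies how the curves depend on a point of the homogeneous space. Section \ref{s:equi} contains two equidistribution estimates, the first of which is proved in Appendix \ref{app}. The upper bounds are proved in Section \ref{s:upper} and the lower bounds in Section \ref{s:lower}.

\section{Curlicues and the Metaplectic Group}\label{s:curves}

In this section we attach a curve to each point of a three-dimensional homogeneous space. The geodesic flow acts on these curves by zooming, and so plays the role of renormalization. Unless stated otherwise, $\lambda$ has a density $\varphi$ of bounded variation. Constants in upper bounds depend on $\varphi$ only through bounds for its total variation and its support.

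\subsection{The Homogeneous Space}

Let $G$ be the metaplectic double cover of $\SL(2,\R)$. The entries $g_{ij}$ of $g\in G$ are those of its projection. We lift to $G$ the one-parameter subgroups
\[
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
a(h)=\begin{pmatrix}1/h&0\\0&h\end{pmatrix},\qquad
\bar n(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.
\]
They satisfy
\begin{equation}\label{comm}
a(h)\bar n(v)=\bar n(h^2v)a(h),\qquad a(h)n(u)=n(u/h^2)a(h).
\end{equation}
On the open set of elements $n(\alpha)a(y)\bar n(v)$, Haar measure is a multiple of $y\de\alpha\de y\de v$.

The Shale--Weil representation $R$ of $G$ on Schwartz functions \cite{LV} is given by
\[
R(n(u))\phi(t)=e^{\pi iut^2}\phi(t),\quad R(a(h))\phi(t)=h^{-1/2}\phi(t/h),\quad
\widehat{R(\bar n(v))\phi}(x)=e^{-\pi ivx^2}\hat\phi(x).
\]
The nontrivial element of the kernel of $G\to\SL(2,\R)$ acts by $-1$. The operator $R(\bar n(v))$ commutes with translations, and
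\begin{equation}\label{gauss}
R(\bar n(v))k_b=k_{b+iv},\qquad\text{where } k_b(t):=b^{-1/2}e^{-\pi t^2/b},\ \operatorname{Re}b>0.
\end{equation}

Define the even tempered distribution $\xi_g(\phi):=\sum_{n\in\Z}R(g)\phi(n)$, and let $\Gamma:=\{\tau\in G:\xi_\tau=\xi_e\}$. Then $\xi_g=\xi_z$ depends only on the point $z=\Gamma g$ of $Y:=\Gamma\backslash G$, and it determines $z$. For $w=(w_1,w_2)\in\R^2$ put $(U_w\xi)(t):=e^{-2\pi iw_2t}\xi(t+w_1)$. Checking first $g=e$ and then the action of the generators, one finds
\begin{equation}\label{period}
U_w\xi_z\in\C\,\xi_z\iff w\in\Lambda_z:=\Z^2g,
\end{equation}
and the eigenvalue has modulus one. In particular, $\Gamma$ projects into $\SL(2,\Z)$. It contains $n(2)$, and by Jacobi's transformation formula its projection contains the principal congruence subgroup $\Gamma(4)$. Thus $\Gamma$ is a lattice. We normalize Haar measure so that it induces a probability measure $\mu$ on $Y$.

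The \emph{height} of $z$ is $\hgt(z):=\max_{w\in\Lambda_z\smallsetminus0}|w|^{-2}\gg1$. Sets of bounded height are relatively compact. Fix a smooth non-increasing function $\beta$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. A lattice of height greater than $1$ has a single pair of shortest vectors. Hence $\beta(\hgt/H)$ is smooth for $H\ge1$, and its left-invariant derivatives are bounded uniformly in $H$.

For real $N>0$ set
\[
z_{\alpha,N}:=\Gamma n(\alpha)a(N),\qquad\nu_N(f):=\int f(z_{\alpha,N})\de\lambda(\alpha).
\]
At $z_{\alpha,N}$ the distribution is $N^{-1/2}\sum_ne^{\pi in^2\alpha}\delta_{n/N}$, and the lattice consists of the vectors $(q/N,N(q\alpha-p))$ with $p,q\in\Z$. For $H,N\ge1$,
\begin{equation}\label{tail}
\mu\{\hgt>H\}\ll1/H,\qquad\nu_N\{\hgt>H\}\ll1/H.
\end{equation}
The first bound is standard. The second event requires $|q\alpha-p|\le N^{-1}H^{-1/2}$ for some $1\le q\le NH^{-1/2}$, so a union bound over $q$ suffices.

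\subsection{The Curves $X_z$}

The size of the curve at scale $h$ is controlled by
\[
\omega_h(z):=h^{1/2}\hgt(za(h))^{1/4}=\max_{w\in\Lambda_z\smallsetminus0}\big(w_1^2h^{-4}+w_2^2\big)^{-1/4}.
\]
For $K\geq1$ we have $\omega_h\le\omega_{Kh}\le K\omega_h$. By \eqref{tail},
\begin{equation}\label{omega}
\|\omega_h\|_{L^2(\mu)}\ll h^{1/2},\qquad\nu_N(\omega_h)\ll h^{1/2}\quad\text{if }Nh\ge1.
\end{equation}
We use the classical logarithm-free form of Weyl's inequality \cite{HL,FJK}: if $(p,q)=1$ and $|\alpha-p/q|\le q^{-2}$, then for every interval $I$ of length at most $L$,
\begin{equation}\label{weyl}
\sum_{n\in I}e^{\pi in^2\alpha}\ll Lq^{-1/2}+q^{1/2}.
\end{equation}

\begin{lem}\label{l:osc}
For every $z\in Y$, the distribution $\xi_z$ has an odd primitive $X_z\in L^\infty_{\rm loc}(\R)$. Its essential oscillation on any interval of length $h$ is $O(\omega_h(z))$.
\end{lem}

\begin{proof}
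Suppose first that $z=z_{\alpha,N}$. Put $L=Nh$, and let $\delta\le L$ be the length of a shortest vector in the lattice of $z_{\alpha,L}$. Dirichlet's theorem gives coprime $p,q$ with $1\le q\le2L/\delta$ and $|q\alpha-p|\le\delta/(2L)$. The vector $(q/L,L(q\alpha-p))$ has length at least $\delta$, so $q\ge\delta L/2$. By \eqref{weyl}, the oscillation is $O(N^{-1/2}(L/\delta)^{1/2})=O(\omega_h(z))$.

The points $z_{\alpha,N}$ are dense in $Y$, because horocycles equidistribute (see \cite{M}, or Corollary \ref{c:sob}, whose proof does not use this lemma). Both $\xi_z$ and $\omega_h(z)$ are continuous in $z$. The general case follows by taking weak-$*$ limits in $L^\infty_{\rm loc}$.
\end{proof}

Directly from the definitions and the lemma,
\begin{gather}
X_{za(h)}(t)=h^{-1/2}X_z(ht),\qquad|X_z(t)|\ll(1+|t|)\hgt(z)^{1/4},\label{zoom}\\
\|\gamma_{\alpha,N}-X_{z_{\alpha,N}}\|\le2N^{-1/2}.\label{interp}
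\end{gather}
Here and below, $\|\cdot\|$ is the norm of $L^\infty[0,1]$.

We say that $z$ lies on a \emph{wall} if $\Lambda_z$ contains a nonzero vector with $w_1=0$. Each orbit $\{z\bar n(v)\}$ meets the walls for only countably many $v$. Off the walls, $\omega_h(z)\to0$ as $h\to0$. There $X_z$ is continuous, and $z\mapsto X_z\in\mathcal C$ is Borel, being the limit of the continuous maps $z\mapsto X_z*k_{h^2}$. \emph{We define $\PP$ to be the law of $X_z|_{[0,1]}$ when $z$ has law $\mu$.}

\begin{lem}\label{l:cont}
Let $0<h\le1$ and $B_h:=\{a(e^s)\bar n(v):|s|\le h,\ |v|\le h^2\}$. Then $\|X_{zp}-X_z\|\ll\omega_h(z)$ for all $z\in Y$ and $p\in B_h$.
\end{lem}

\begin{proof}
Put $z_1=za(e^s)$ and $z_2=z_1\bar n(v)$. By \eqref{comm}, $\omega_h$ has comparable values at $z$, $z_1$ and $z_2$. Since $X_{z_1}(t)=e^{-s/2}X_z(e^st)$, Lemma \ref{l:osc} gives
\[
\|X_{z_1}-X_z\|\ll\omega_h(z)+h\,\omega_1(z)\ll\omega_h(z).
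\]
By \eqref{gauss}, $X_{z_2}*k_{h^2}=X_{z_1}*k_{h^2+iv}$. Both kernels have integral $1$ and are bounded by $h^{-1}e^{-\pi t^2/(2h^2)}$. By Lemma \ref{l:osc}, the two sides are within $O(\omega_h(z))$ of $X_{z_2}$ and $X_{z_1}$ respectively.
\end{proof}

\section{Equidistribution of Horocycles at Small Scales}\label{s:equi}

In this section we estimate $\nu_N(f)-\mu(f)$ using only the derivatives
\[
D_af(z):=\partial_sf(za(e^s))|_{s=0},\qquad D_vf(z):=\partial_vf(z\bar n(v))|_{v=0}.
\]
Call a Borel function $f$ \emph{admissible} if $f(za(e^s)\bar n(v))$ is smooth in $(s,v)$ for every $z$, and all $D_v^jD_a^if$ are locally bounded. Norms of functions on $Y$ refer to $\mu$.

\subsection{A Variance Estimate}

Let $d_0\ge3$ be the absolute constant fixed in Appendix \ref{app}, and put $d=d_0+2$. Let $Q\ge1$, let $\psi$ be a bounded real function supported in $[-1,1]$, and let $\chi\in C_c^{d_0}(-1,1)$ be real. Set $\nu_Q^\psi(f):=\int\psi(s)\nu_{Qe^s}(f)\de s$, and define the density $\rho_\chi$ by
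\[
\int f\rho_\chi\de\mu=\iiint f\big(z_{\alpha,Q}\,a(e^s)\bar n(v)\big)\varphi(\alpha)\psi(s)\chi(v)\de\alpha\de s\de v.
\]

\begin{theorem}\label{t:var}
We have $\|\rho_\chi-\mu(\rho_\chi)\|_2\ll_\chi Q^{-1}\|\psi\|_2+Q^{-1/2}\|\psi\|_1$.
\end{theorem}

The proof is in Appendix \ref{app}. Cutting off a fundamental solution of the $d$-th derivative gives $\chi_0,\chi_1\in C_c^{d_0}(-1,1)$ such that $F(0)=\int F\chi_0+\int F^{(d)}\chi_1$ for all smooth $F$. Therefore, for admissible $f$,
\begin{equation}\label{repr}
\nu_Q^\psi(f)=\int f\rho_{\chi_0}\de\mu+\int(D_v^df)\rho_{\chi_1}\de\mu.
\end{equation}
Applying the same identity under the invariant measure $\mu$ and subtracting, we get
\begin{equation}\label{global}
\Big|\nu_Q^\psi(f)-\mu(f)\int\psi\Big|\ll\big(Q^{-1}\|\psi\|_2+Q^{-1/2}\|\psi\|_1\big)\big(\|f\|_2+\|D_v^df\|_2\big).
\end{equation}

\begin{cor}\label{c:sob}
Let $0<\sigma,h\le1$ and $Nh\ge1$. For admissible $f$,
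\[
|\nu_N(f)-\mu(f)|\ll\Big(\frac{1}{\sigma^{1/2}Nh}+\frac1{(Nh)^{1/2}}\Big)\|f\|_{\sigma,h},\qquad
\|f\|_{\sigma,h}:=\sum_{i\le1,\,j\le d}\sigma^ih^{2j}\|D_v^jD_a^if\|_2.
\]
\end{cor}

\begin{proof}
Put $\tilde f(z)=f(za(1/h))$ and $Q=Nh$. Then $\nu_N(f)=\nu_Q(\tilde f)$, and $\|\tilde f\|_{\sigma,1}=\|f\|_{\sigma,h}$ by \eqref{comm}. We can write $F(0)=\int F\psi_0+\int F'\psi_1$ with $\psi_i$ supported in $[-\sigma,\sigma]$ and $|\psi_i|\ll\sigma^{i-1}$. Hence $\nu_Q(\tilde f)=\nu_Q^{\psi_0}(\tilde f)+\nu_Q^{\psi_1}(D_a\tilde f)$, and \eqref{global} applies to both terms.
\end{proof}

\subsection{An Estimate in the Cusp}

For a bounded function supported at height about $H$, \eqref{global} gains a factor $H^{-1/2}$. When $\psi$ oscillates we can gain the full factor $H^{-1}$.

\begin{prop}\label{p:cusp}
Let $\psi(s)=\sigma^{-1}\Psi'''(s/\sigma)$, where $\Psi\in C_c^\infty(-1,1)$ is fixed and $0<\sigma\le1$. Suppose that $\varphi$ is smooth, with $\|\varphi^{(j)}\|_\infty\ll Q^{2j}$ for $j\le3$. If $H\ge1$ and $f$ is admissible and supported in $\{H/8\le\hgt\le3H\}$, then
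\[
|\nu_Q^\psi(f)|\ll H^{-1}\big(\sigma^{-1/2}Q^{-1}+H^{1/4}Q^{-1/2}+\sigma^{1/2}\big)\big(\|f\|_\infty+\|D_v^df\|_\infty\big).
\]
\end{prop}

\begin{proof}
Let $\rho=\rho_\chi$ with $\chi\in\{\chi_0,\chi_1\}$. Fix a nonzero smooth $\eta\geq0$ supported in $|u|,|t|\le1/10$. We claim that for every $z=\Gamma g$,
\begin{equation}\label{local}
\iint\eta(u,t)\,\rho(zn(u)a(e^t))^2\de u\de t\ll\sigma^{-1}Q^{-2}+\hgt(z)^{1/2}Q^{-1}+\sigma.
\end{equation}
Integrating \eqref{local} over the points of height comparable to $H$, which have measure $O(1/H)$, bounds $\int\rho^2\de\mu$ over the support of $f$. The proposition then follows from \eqref{repr} and the Cauchy--Schwarz inequality.

The bottom row of $n(\alpha)a(y)\bar n(v)$ is $(yv,y)$. By the formula for Haar measure,
\[
\rho(\Gamma g)=C\sum_\tau\varphi(\alpha)\,w_2^{-2}\,\psi(\log(w_2/Q))\,\chi(w_1/w_2).
\]
The sum is over those $\tau\in\Gamma$ for which $\tau g$ has the form $n(\alpha)a(y)\bar n(v)$, and $w$ is the bottom row of $\tau g$, a primitive vector of $\Lambda_z$. Replacing $g$ by $gn(u)a(e^t)$ changes $w$ into $(e^{-t}w_1,e^ty_w(u))$, where $y_w(u):=w_2+uw_1$. It changes $\alpha$ into a function of $u$ with derivative $y_w(u)^{-2}$.

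Consider only the terms that do not vanish identically for $|u|,|t|\le1/10$. For these, $|w|\ll Q$ and $y_w(u)\asymp Q$ throughout. Each $w$ occurs $O(1)$ times, since $\varphi$ has bounded support. Each term has the form
\[
Q^{-2}B_\tau(u,t)\,\psi\big(t+\log(y_w(u)/Q)\big),
\]
where $B_\tau$ is bounded in $C^3$.

Let $I$ be the integral against $\eta$ of the product of two terms, with vectors $w$ and $w'$. Put $\ell(u)=\log(y_{w'}(u)/y_w(u))$ and $\delta=(w_1'w_2-w_1w_2')/Q^2$. After a shift in $t$,
\[
I=Q^{-4}\iint B(u,t)\,\psi(t)\,\psi(t+\ell(u))\de u\de t,\qquad\ell'(u)=\frac{\delta Q^2}{y_w(u)y_{w'}(u)},
\]
with $B$ compactly supported and bounded in $C^3$. The trivial bound and three integrations by parts in $u$ give $I\ll Q^{-4}\sigma^{-1}(1+|\delta|/\sigma)^{-3}$.

If $I\ne0$, then $|y_w(u)-y_{w'}(u)|\ll\sigma Q$ for some $u$. Since $\delta Q^2=w_1'y_w(u)-w_1y_{w'}(u)$, this forces $|w-w'|\ll Q(\sigma+|\delta|)$. Thus
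\[
I\ll Q^{-4}\sigma^{-1}\big(1+|w-w'|/(\sigma Q)\big)^{-3}.
\]
A disc of radius $r$ contains $O(1+r\hgt(z)^{1/2}+r^2)$ points of $\Lambda_z$. So the sum over $w'$ is
\[
O\big(Q^{-4}\sigma^{-1}(1+\sigma Q\hgt(z)^{1/2}+\sigma^2Q^2)\big).
\]
Non-parallel lattice vectors span area at least $1$, so there are only $O(Q^2)$ primitive vectors with $|w|\ll Q$. This proves \eqref{local}.
\end{proof}

\section{Upper Bounds}\label{s:upper}

In this section we smooth functions of the curve over the boxes $B_h$ and apply Section \ref{s:equi}. Fix a smooth probability density $m$ supported in $(-1,1)$. For a locally bounded Borel function $f$ and $0<h\le1$, let
\[
M_hf(z):=\iint f\big(za(e^{hs})\bar n(h^2v)\big)m(s)m(v)\de s\de v.
\]
Then $\mu(M_hf)=\mu(f)$, and $M_hf$ does not depend on the values of $f$ on the walls. In the coordinates $a(e^s)\bar n(v)$, the derivatives $D_a$ and $D_v$ pass to the kernel as $-\partial_s$ and $-e^{-2s}\partial_v$. Hence $M_hf$ is admissible, and for $i+j\ge1$ and any constant $c$,
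\begin{equation}\label{deriv}
|D_v^jD_a^iM_hf(z)|\ll_{i,j}h^{-i-2j}\operatorname*{ess\,sup}_{p\in B_h}|f(zp)-c|.
\end{equation}

\subsection{The Wasserstein Distance}

We sum over dyadic scales, as Dudley \cite{Dud69} did for empirical measures.

\begin{prop}\label{p:Wup}
We have $\dW(\PP_N,\PP)\ll N^{-1/3}$.
\end{prop}

\begin{proof}
Let $F$ be $1$-Lipschitz on $\mathcal C$ with $F(0)=0$. Put $f(z)=F(X_z)$ off the walls and $f=0$ on them. Choose a power of two $h_*\le1$ with $h_*\asymp N^{-2/3}$ and $Nh_*\ge1$. By Lemma \ref{l:cont}, \eqref{interp} and \eqref{omega},
\[
|\PP_N(F)-\nu_N(M_{h_*}f)|\ll N^{-1/2}+\nu_N(\omega_{h_*})\ll N^{-1/3},\qquad\PP(F)=\mu(M_{h_*}f).
\]
Write $M_{h_*}f=M_1f+\sum_h(M_hf-M_{2h}f)$, with $h$ running over the powers of two in $[h_*,1/2]$. The essential oscillation of $f(zp)$ for $p\in B_{2h}$ is $O(\omega_h(z))$. So \eqref{deriv} and \eqref{omega} give $\|M_hf-M_{2h}f\|_{h,h}\ll h^{1/2}$. Likewise $\|M_1f\|_{1,1}\ll1$. By Corollary \ref{c:sob} with $\sigma=h$,
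\[
|\nu_N(M_{h_*}f)-\mu(M_{h_*}f)|\ll\sum_{h_*\le h\le1}\Big(\frac1{Nh}+\frac1{N^{1/2}}\Big)\ll N^{-1/3}.\qedhere
\]
\end{proof}

\subsection{The L\'evy--Prokhorov Distance}

Here the size of the box has to depend on the point, because we cannot afford to discard the set where $\omega_h$ is large.

\begin{prop}\label{p:LPup}
We have $\dLP(\PP_N,\PP)\ll N^{-1/4}$.
\end{prop}

\begin{proof}
Put $\eps=N^{-1/4}$. Mollifying $\varphi$ at scale $N^{-1/2}$ changes $\lambda$ by $O(N^{-1/2})$ in total variation and does not increase the variation of $\varphi$. So we may assume that $\|\varphi^{(j)}\|_\infty\ll N^{j/2}$ for $j\le3$.

\emph{Step 1: the test function.} Define $K$ by $4^K\le1/\eps<4^{K+1}$. For $0\le k\le K$ put
\[
h_k=2^{-k}\eps^2,\qquad\beta_k(z)=\beta\big(\omega_{h_k}(z)^4/\eps^4\big)=\beta\big(4^{-k}\hgt(za(h_k))\big),
\]
and set $\beta_{-1}=0$. The $\beta_k$ increase with $k$. On the support of $\beta_k-\beta_{k-1}$ we have $\omega_{h_k}\ll\eps$ and $4^k/8\le\hgt(za(h_k))\le3\cdot4^k$. Also $\mu\{\beta_K<1\}\ll\eps$ by \eqref{tail}.

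Let $A\subset\mathcal C$ be closed. Let $f_*$ be the indicator of the points off the walls with $\dist(X_z,A)\le C\eps$, and set
\[
f_k=(\beta_k-\beta_{k-1})M_{h_k}f_*,\qquad f=\sum_{k=0}^Kf_k.
\]
Then $0\le f\le1$. If $C$ is large enough, Lemma \ref{l:cont} shows that $f(z)=\beta_K(z)$ when $X_z\in A$, and that $f(z)=0$ when $\dist(X_z,A)>2C\eps$. Together with \eqref{interp}, this gives
\[
\PP(A)\le\mu(f)+O(\eps),\qquad\nu_N(f)\le\PP_N(A^{(2C+3)\eps}).
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
|\nu_N(f_k)-\mu(f_k)|\ll2^{-k/2}\eps.
\end{equation}

\emph{Step 2: splitting into frequencies.} Fix $k$ and write
\[
H=4^k,\qquad h=h_k=\eps^2H^{-1/2},\qquad Q=Nh=\eps^{-2}H^{-1/2},\qquad\sigma_0=\eps^2H=8^kh.
\]
Then $\sigma_0\le1$ and $Q^2\ge N^{3/4}$, so $\varphi$ satisfies the hypothesis of Proposition \ref{p:cusp}. The function $\tilde f(z)=f_k(za(1/h))$ is supported in $\{H/8\le\hgt\le3H\}$, and $|D_v^jD_a^i\tilde f|\ll h^{-i}$ by \eqref{deriv}.

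Choose $\eta\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,2,3$. Put $\eta_\sigma(s)=\sigma^{-1}\eta(s/\sigma)$. Then $\eta_{\sigma/2}(s)-\eta_\sigma(s)=\sigma^{-1}\Psi^{(4)}(s/\sigma)$ for a fixed $\Psi\in C_c^\infty(-1,1)$, and
\[
\nu_N(f_k)=\nu_Q(\tilde f)=\nu_Q^{\eta_{\sigma_0}}(\tilde f)+\sum_{\sigma=\sigma_0,\,\sigma_0/2,\,\dots}\nu_Q^{\eta_{\sigma/2}-\eta_\sigma}(\tilde f).
\]
By \eqref{global} and \eqref{tail}, the first term differs from $\mu(f_k)$ by at most a constant times
\[
\big(\sigma_0^{-1/2}Q^{-1}+Q^{-1/2}\big)H^{-1/2}=\eps H^{-1/2}+\eps H^{-1/4}.
\]
To the $3k+1$ terms with $\sigma\ge h$ we apply Proposition \ref{p:cusp} directly. For $\sigma<h$ we first integrate by parts once in $s$ and apply it to $D_a\tilde f$, which gains a factor $\sigma/h$. The whole sum is at most a constant times
\[
H^{-1}\big(h^{-1/2}Q^{-1}+(k+1)H^{1/4}Q^{-1/2}+\sigma_0^{1/2}\big)=\eps H^{-1/4}+(k+2)\eps H^{-1/2}.
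\]
This proves \eqref{goal}.
\end{proof}

\section{Lower Bounds}\label{s:lower}

In this section we show that two nearby curves come from nearby points of $Y$, lying on the same side of any given wall. We then turn these two facts into lower bounds.

\subsection{Rigidity of the Curves}

\begin{lem}\label{l:rigid}
Let $z_j\to z$ in $Y$, let $z_j'\in Y$, and let $T_j\to\infty$. Suppose that
\begin{equation}\label{close}
\|X_{z_j}-X_{z_j'}\|_{L^\infty[0,T_j]}\to0.
\end{equation}
Then $z_j'=z_jg_j$, where $g_j\to e$ and the second columns of $g_j$ and $g_j^{-1}$ are $\binom01+o(1/T_j)$.
\end{lem}

\begin{proof}
Limits of distributions are taken against compactly supported test functions. By oddness, \eqref{close} holds on $[-T_j,T_j]$, so $\xi_{z_j'}\to\xi_z$. By \eqref{period}, every limit point of vectors $w_j\in\Lambda_{z_j'}$ lies in $\Lambda_z$. If these lattices had arbitrarily short vectors, their multiples would accumulate at points of every norm, which is impossible. So $(z_j')$ is relatively compact. Each of its limit points has distribution $\xi_z$, and hence equals $z$. Thus $z_j'=z_jg_j$ with $g_j\to e$.

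Let $r$ exceed the covering radii of all the $\Lambda_{z_j}$. Suppose that $w_j\in\Lambda_{z_j}$ lies within distance $r$ of the segment $[0,T_j/2]\times\{0\}$. We claim that $\dist(w_j,\Lambda_{z_j'})\to0$. Indeed, \eqref{close} gives $U_{w_j}(\xi_{z_j}-\xi_{z_j'})\to0$. Let $p_j$ be a shortest vector in $w_j+\Lambda_{z_j'}$. By \eqref{period}, $\xi_{z_j}-c_jU_{p_j}\xi_{z_j'}\to0$ for some $|c_j|=1$. So any limit point $p$ of $(p_j)$ satisfies $U_p\xi_z\in\C\,\xi_z$, and lies in $\Lambda_z$. Since $\Lambda_{z_j'}\to\Lambda_z$ and $p_j$ is shortest in its class, $p=0$. The claim holds for every sequence $(w_j)$, and hence uniformly.

For each integer $0\le l\le T_j/2$ choose $w^{(l)}\in\Lambda_{z_j}$ within distance $r$ of $(l,0)$, with $w^{(0)}=0$. Put $e_l=w^{(l)}-w^{(l)}g_j$. Uniformly in $l$, we have $e_{l+1}-e_l=o(1)$ because $g_j\to e$, and $\dist(e_l,\Lambda_{z_j'})=o(1)$ by the claim. The nonzero vectors of $\Lambda_{z_j'}$ are bounded away from zero, so by induction $e_l=o(1)$ for all $l$. Taking $l=\lfloor T_j/2\rfloor$ shows that the first row of $g_j$ is $(1,0)+o(1/T_j)$. The assertion follows since $\det g_j=1$.
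\end{proof}

\begin{prop}\label{p:Wlow}
There is an absolute constant $c>0$ such that, for all large $N$,
\[
\PP\Big\{X:\ \inf_{\alpha\in\R}\|X-\gamma_{\alpha,N}\|\ge cN^{-1/3}\Big\}\ge\frac12.
\]
\end{prop}

\begin{proof}
Let $T=KN^{2/3}$ and $Q=N/T$, and set
\[
Z_N=\{z_{\alpha,Q}\,a(e^s)\bar n(v):\ \alpha\in\R,\ |s|\le1/T,\ |v|\le1\}.
\]
Since $\alpha$ matters only modulo $2$, we have $\mu(Z_N)\ll Q^2/T=K^{-3}$. Fix $K$ so that $\mu(Z_N)\le1/4$, and fix a compact set $\mathcal K$ with $\mu(\mathcal K)\ge3/4$.

We claim that $\|X_z-X_{z_{\alpha,Q}}\|_{L^\infty[0,T]}\ge c_0$ for some $c_0>0$, all large $N$, all $z\in\mathcal K\smallsetminus Z_N$ and all $\alpha$. Otherwise Lemma \ref{l:rigid} gives, along a sequence of counterexamples,
\[
z=z_{\alpha,Q}\,n(u)a(e^s)\bar n(v)=z_{\alpha+u/Q^2,Q}\,a(e^s)\bar n(v),\qquad s=o(1/T),\quad v=o(1).
\]
This contradicts $z\notin Z_N$.

By \eqref{zoom}, $\|X_{za(T)}-X_{z_{\alpha,N}}\|\ge c_0T^{-1/2}$ for the same $z$ and $\alpha$. The points $za(T)$ form a set of measure at least $1/2$, and \eqref{interp} completes the proof.
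\end{proof}

\subsection{The Walls}

For $g\in G$ with $g_{21}\ne0$ put
\[
\mathbf c=(g_{12},g_{22}),\qquad r=g_{11}/g_{21}.
\]
Every point of $Y$ has a neighborhood $\mathcal O$ on which $(\mathbf c,r)$, computed from a local lift to $G$, is a chart onto a product of a disc and an interval. Right multiplication by $a(h)$ preserves $r$. Right multiplication by $\bar n(v)$ preserves $\mathbf c$, and $\partial_vr<0$. If $r=p/q$ in lowest terms, then $(q,-p)g$ is a primitive vector with first coordinate zero, so the point lies on a wall.

Near a wall the curve contains small Cornu spirals, and their orientation reverses when the wall is crossed. The next lemma makes this precise.

\begin{lem}\label{l:wall}
In Lemma \ref{l:rigid}, suppose that $z\in\mathcal O$ and that $r_0=r(z)$ is rational. Then for large $j$ the numbers $r(z_j)-r_0$ and $r(z_j')-r_0$ are both positive, both negative, or both zero.
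\end{lem}

\begin{proof}
Write $z_j=y_j\bar n(v_j)$ and $z_j'=y_j'\bar n(v_j')$, where $r(y_j)=r(y_j')=r_0$, $y_j,y_j'\to z$ and $v_j,v_j'\to0$. Suppose that the conclusion fails. Passing to a subsequence and exchanging the two points if necessary, we have $v_j\ne0$, $v_jv_j'\le0$ and $|v_j'|\le|v_j|$.

Suppose that $\Lambda_y$ has a primitive vector $(0,m)$ with $m>0$. Then \eqref{period} shows that $\xi_y$ is a sum of point masses on a progression of step $1/m$. The lattice also contains a vector with $w_1=1/m$, so these masses have equal modulus. For $y=y_j$ and $y=y_j'$, the step and the modulus tend to the positive values that they have at $z$.

Let $t_j$ be an atom of $\xi_{y_j}$ closest to $0$, with mass $c_j$. For $x\in\{0,\pm\frac12\}$ put
\[
\phi(t)=\exp\Big(-\pi\big(|v_j|^{-1/2}(t-t_j)-x\big)^2\Big),\qquad
\Xi_j(x)=\xi_{z_j}(\phi),\qquad\Xi_j'(x)=\xi_{z_j'}(\phi).
\]
Since $\int|\phi'|=2$, integration by parts and \eqref{close} give $\Xi_j(x)-\Xi_j'(x)\to0$. The range $|t|>T_j$ is negligible by \eqref{zoom}.

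We can also compute these numbers from \eqref{gauss}. Put $b_j=v_j/|v_j|$ and $b_j'=v_j'/|v_j|$. Only the atom nearest to $t_j$ contributes more than $o(1)$, so
\[
\Xi_j(x)=\frac{c_j}{(1+ib_j)^{1/2}}\,e^{-\pi x^2/(1+ib_j)}+o(1),\qquad
\Xi_j'(x)=\frac{c_j'}{(1+ib_j')^{1/2}}\,e^{-\pi(x-x_j)^2/(1+ib_j')}+o(1),
\]
for some $c_j'\in\C$ and $x_j\in\R$. The values $\Xi_j(x)$, and hence also $\Xi_j'(x)$, are bounded away from zero and infinity. Comparing $\Xi(\frac12)\Xi(-\frac12)/\Xi(0)^2$ for the two functions, we find
\[
\exp\Big(-\frac{\pi}{2(1+ib_j)}\Big)-\exp\Big(-\frac{\pi}{2(1+ib_j')}\Big)\to0.
\]
The first exponential has argument $b_j\pi/4=\pm\pi/4$ and fixed modulus. The second has argument $\frac\pi2b_j'/(1+b_j'^2)\in[-\frac\pi4,\frac\pi4]$, which is zero or of the opposite sign. This is a contradiction.
\end{proof}

\subsection{The Bias of the Theta Function}

By an \emph{$\ell$-bump} we mean a smooth function on $\R$, supported in an interval of length $O(\ell)$, whose $j$-th derivative is $O_j(\ell^{-j})$ for all $j\ge0$. A smooth dyadic partition near the endpoints of a bounded interval $I$ gives, for any $0<\ell_0\le1$,
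\begin{equation}\label{whitney}
\mathbf 1_I=\sum_{\ell_0\le\ell\ll|I|}\eta_\ell+\eta_*.
\end{equation}
Here $\ell$ is dyadic, each $\eta_\ell$ is a sum of $O(1)$ $\ell$-bumps supported in $I$, and $|\eta_*|$ is bounded by a sum of two nonnegative $\ell_0$-bumps.

\begin{prop}\label{p:LPlow}
If $\vartheta(\lambda)\ne0$, then $\liminf_{N\to\infty}N^{1/4}\dLP(\PP_N,\PP)>0$.
\end{prop}

\begin{proof}
Suppose that $\dLP(\PP_N,\PP)=o(N^{-1/4})$ along a sequence. All limits below are taken along it. Put $Q=N^{1/2}$ and
\[
\mathcal B_Q(f):=Q^{1/2}\big(\nu_Q(f)-\mu(f)\big).
\]
Take a coupling given by Strassen's theorem, lift it to a coupling of $\mu$ and $\lambda$, and apply $a(N^{-1/2})$. By \eqref{zoom} and \eqref{interp}, we obtain a coupling $(z,z')$ of $\mu$ and $\nu_Q$ such that
\begin{equation}\label{good}
\|X_z-X_{z'}\|_{L^\infty[0,Q]}=o(1)
\end{equation}
uniformly outside an event of probability $o(Q^{-1/2})$. We shall deduce that $\mathcal B_Q(f)\to0$ for successively larger classes of functions.

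\emph{Step 1: cells bounded by walls.} In a chart $\mathcal O$ let $f=\phi(\mathbf c)\mathbf 1_I(r)$, where $\phi$ is smooth with compact support and $I$ is a compact interval with rational endpoints. Consider any sequence of pairs that satisfy \eqref{good} and have at least one member in the support of $f$. By compactness and Lemma \ref{l:rigid}, both members eventually lie in $\mathcal O$, and $\mathbf c(z)-\mathbf c(z')=o(1/Q)$. By Lemma \ref{l:wall}, eventually $\mathbf 1_I(r(z))=\mathbf 1_I(r(z'))$. So $f(z)-f(z')=o(1/Q)$ outside the exceptional event, and $\mathcal B_Q(f)\to0$.

\emph{Step 2: all cells.} If $\eta$ is an $\ell$-bump with $1/Q\le\ell\le1$, then $\|\phi(\mathbf c)\eta(r)\|_{1,\sqrt\ell}\ll\ell^{1/2}$. Corollary \ref{c:sob}, with $\sigma=1$ and $h=\sqrt\ell$, gives $\mathcal B_Q(\phi\eta)\ll\ell^{1/4}$. Now use \eqref{whitney} with $\ell_0=1/Q$. A function dominated by a nonnegative $f_+$ contributes at most $|\mathcal B_Q(f_+)|+2Q^{1/2}\mu(f_+)$, which takes care of $\eta_*$. We obtain
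\begin{equation}\label{equi}
\mathcal B_Q(\phi\mathbf 1_I)\ll|I|^{1/4}+Q^{-1/4}.
\end{equation}
This is uniform for $\phi$ bounded in $C^1$ and supports in a fixed compact part of the chart. Approximating the endpoints by rationals, we see that $\mathcal B_Q(\phi\mathbf 1_I)\to0$ for every compact interval $I$.

\emph{Step 3: smooth functions.} Let $f\in C_c^\infty(\mathcal O)$ be supported in $r_1<r<r_2$. Then
\[
f(\mathbf c,r)=\int_{r_1}^{r_2}\partial_rf(\mathbf c,r')\,\mathbf 1_{[r',r_2]}(r)\de r'.
\]
Step 2, \eqref{equi} and dominated convergence give $\mathcal B_Q(f)\to0$. By a partition of unity, this holds for all $f\in C_c^\infty(Y)$.

\emph{Step 4: the theta function.} Let $\Theta(z)=\xi_z(k_1)$. Each derivative of $\Theta$ has the form $\xi_z(\phi)$ with $\phi$ a Schwartz function, so it is $O(\hgt^{1/4})$ by \eqref{zoom}. Hence $\|(1-\beta(\hgt/H))\Theta\|_{1,1}\ll H^{-1/4}$ by \eqref{tail}. Corollary \ref{c:sob} and Step 3 give $\limsup|\mathcal B_Q(\Theta)|\ll H^{-1/4}$ for every $H\ge1$. Thus $\mathcal B_Q(\Theta)\to0$.

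However, $\mu(\Theta)=0$, because the kernel of $G\to\SL(2,\R)$ changes the sign of $\Theta$. Therefore
\[
\mathcal B_Q(\Theta)=\sum_{n\in\Z}e^{-\pi n^2/Q^2}\int e^{\pi in^2\alpha}\de\lambda(\alpha)\longrightarrow\vartheta(\lambda)\ne0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{p:Wlow} shows that both distances are $\gg N^{-1/3}$ for every $\lambda$. With Proposition \ref{p:Wup}, this gives (i). Part (ii) is Proposition \ref{p:LPup}, and (iii) follows from (ii) and Proposition \ref{p:LPlow}.
\end{proof}

\appendix
\section{Appendix: Proof of Theorem \ref{t:var}}\label{app}

We reduce the variance to a count of lattice points, and estimate the count by mixing, in the manner of \cite{DRS,EM}. The exponent in the next lemma is attained by the theta function, and we cannot allow any loss in it. We therefore include the proof, which follows the differential equation method of Ratner \cite{Rat}.

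Let $\pi$ be the right regular representation on $L^2(Y)$. Let $\|\cdot\|_{H^1}$ be the Sobolev norm of order one defined by left-invariant vector fields.

\begin{lem}\label{l:mix}
If $f_1,f_2$ have mean zero, then $|\langle\pi(g)f_1,f_2\rangle|\ll\|g\|^{-1/2}\|f_1\|_{H^1}\|f_2\|_{H^1}$.
\end{lem}

\begin{proof}
Let $E$ and $F$ generate $n(u)$ and $\bar n(v)$, and let $D=\operatorname{diag}(\frac12,-\frac12)$. By direct integral decomposition and the Cauchy--Schwarz inequality, we may take smooth vectors in a nontrivial irreducible constituent. There the Casimir operator $D^2-D+EF$ acts by a real scalar $-\kappa$.

We have $\kappa\notin(0,\frac3{16})$. For constituents that factor through $\SL(2,\R)$, this is Selberg's theorem \cite{Sel} that the nonzero spectrum of the Laplacian for $\Gamma(4)$ lies in $[\frac3{16},\infty)$. The other constituents have weights in $\frac12+\Z$, and we use the description of the unitary dual \cite{HT}. If one of the weights $\pm\frac12$ occurs, unitarity gives $\kappa\ge\frac3{16}$. If not, there is an extreme weight $\pm k$ with $k\in\{\frac32,\frac52,\dots\}$, and $\kappa=\frac k2(1-\frac k2)$ is either $\frac3{16}$ or negative.

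By the Cartan decomposition, it suffices to show that $m(t)=\langle\pi(e^{-tD})f_1,f_2\rangle$ is $O(e^{-t/4})$ for $t\ge0$ when both norms equal $1$. We have $m(0),m'(0)\ll1$ and
\[
m''+m'+\kappa m=e^{-t}\langle\pi(e^{-tD})Ff_1,Ef_2\rangle=O(e^{-t}).
\]
If $\kappa\ge\frac3{16}$, the fundamental solution is $e^{-t/2}\sinh(bt)/b$ with $b^2=\frac14-\kappa\le\frac1{16}$. It and its derivative are $O(e^{-t/4})$ uniformly in $\kappa$, and variation of constants gives the claim.

If $\kappa\le0$, the characteristic roots satisfy $r_+\ge0$ and $r_-\le-1$. The function $u=m'-r_-m$ satisfies $u'-r_+u=O(e^{-t})$, and it tends to zero by the Howe--Moore theorem \cite{HT}. Integrating from infinity gives $u\ll e^{-t}$. Hence $m\ll(1+t)e^{-t}$.
\end{proof}

For a compactly supported function $\Phi$ on $G$ put
\[
\mathcal E_{g_1,g_2}(\Phi):=\sum_{\tau\in\Gamma}\Phi(g_1^{-1}\tau g_2)-\int_G\Phi,\qquad\mathcal E:=\mathcal E_{e,e}.
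\]
There is an absolute constant $d_0\ge3$ such that, for $\Phi\in C_c^{d_0}(G)$,
\begin{equation}\label{count}
|\mathcal E_{g_1,g_2}(\Phi)|\ll\big(\hgt(\Gamma g_1)\hgt(\Gamma g_2)\big)^{1/2}\sum_{\mathcal D}\int_G|\mathcal D\Phi(g)|\,\|g\|^{-1/2}\de g.
\end{equation}
Here $\mathcal D$ runs over the products of at most $d_0$ vector fields from fixed left-invariant and right-invariant bases.

To see this, use a local parametrix of an invariant elliptic operator of high order to write $\delta_e$ as a finite sum of derivatives of functions in $C_c^1(G)$. Then $\Phi$ is a finite sum of functions
\[
g\mapsto\iint\phi_1(p_1)\,(\mathcal D\Phi)(p_1^{-1}gp_2)\,\phi_2(p_2)\de p_1\de p_2
\]
with fixed real $\phi_1,\phi_2\in C_c^1(G)$. Put $K_i(\Gamma x)=\sum_\tau\phi_i(g_i^{-1}\tau x)$. By unfolding, the value of $\mathcal E_{g_1,g_2}$ on such a function is
\[
\int_G\mathcal D\Phi(g)\,\big\langle\pi(g)(K_2-\mu(K_2)),\,K_1-\mu(K_1)\big\rangle\de g.
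\]
Only $O(\hgt(\Gamma g_i))$ elements of $g_i^{-1}\Gamma g_i$ lie in a given compact set, so $\|K_i\|_{H^1}\ll\hgt(\Gamma g_i)^{1/2}$. Lemma \ref{l:mix} now gives \eqref{count}.

\begin{lem}\label{l:count}
Let $\varphi$ be smooth, $V\ge1$ and $A\asymp1$. Let $\chi$ be bounded in $C^{d_0}$ and supported in a fixed compact subset of $(0,\infty)$. Suppose that
\[
\Phi(g)=\varphi\Big(\frac{g_{11}-A}{g_{21}}\Big)\,\varphi\Big(\frac{A^{-1}-g_{22}}{g_{21}}\Big)\,\chi\Big(\frac{|g_{21}|}V\Big)
\]
on one connected component of $\{g_{21}\ne0\}\subset G$, and that $\Phi=0$ elsewhere. Then $\mathcal E(\Phi)\ll V^{3/2}$.
\end{lem}

\begin{proof}
First replace the two copies of $\varphi$ by an $\ell_1$-bump centered at $x_1$ and an $\ell_2$-bump centered at $x_2$, where $1/V\le\ell_i\ll1$. Put $g_i=n(x_i)a(\ell_i^{-1/2})$, so that $\hgt(\Gamma g_i)\ll1/\ell_i$. Put $\Phi'(g)=\Phi(g_1gg_2^{-1})$, so that $\mathcal E(\Phi)=\mathcal E_{g_1,g_2}(\Phi')$.

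The function $\Phi'$ has the same form as $\Phi$, with two $1$-bumps centered at $0$ and with parameters
\[
V'=V\sqrt{\ell_1\ell_2}\ge1,\qquad A'=A\sqrt{\ell_2/\ell_1}.
\]
Both $A'$ and $1/A'$ are $O(V')$. Hence $\|g\|\asymp V'$ on the support of $\Phi'$, this support has volume $O(V'^2)$, and $\Phi'$ is a function of the matrix $g/V'$ that is bounded in $C^{d_0}$. Invariant vector fields are linear in the matrix entries, so $\mathcal D\Phi'\ll1$. By \eqref{count},
\begin{equation}\label{bumps}
\mathcal E(\Phi)\ll(\ell_1\ell_2)^{-1/2}V'^{3/2}=(\ell_1\ell_2)^{1/4}V^{3/2}.
\end{equation}

Next replace the two copies of $\varphi$ by indicators of bounded intervals, and apply \eqref{whitney} with $\ell_0=1/V$. The bounds \eqref{bumps} sum to $O(V^{3/2})$. The remainder is dominated by $O(1)$ nonnegative functions $\Phi_+$ of the kind just treated, with $\{\ell_1,\ell_2\}=\{1/V,1\}$. Each of these contributes at most $|\mathcal E(\Phi_+)|+2\int\Phi_+\ll V^{3/2}+V$.

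Finally, $\varphi$ is an integral of indicators of bounded intervals against a signed measure whose mass is the total variation of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
By approximation we may take $\varphi$ and $\psi$ smooth. By \eqref{comm},
\[
n(\alpha)a(Qe^s)\bar n(v)=n(\alpha)a(e^s)\bar n(Q^2v)a(Q),
\]
and the last factor does not affect $L^2$ norms. Put $\tilde\chi(v)=\int\chi(v+v')\chi(v')\de v'$. Unfolding gives
\[
\|\rho_\chi-\mu(\rho_\chi)\|_2^2=\mathcal E(\Phi),
\]
where $\Phi$ is the continuous Haar density of the image of the measure
\[
\varphi(\alpha)\varphi(\alpha')\psi(s)\psi(s')\,Q^{-2}\tilde\chi(v/Q^2)\de\alpha\de\alpha'\de s\de s'\de v
\]
under the map
\[
(\alpha,\alpha',s,s',v)\mapsto g=n(\alpha)a(e^s)\bar n(v)a(e^{-s'})n(-\alpha').
\]
Use a smooth partition of unity in $v$ to split $\Phi$ into a piece with $|v|\le2$ and pieces with $\pm v\asymp V$, for dyadic $1\le V\ll Q^2$.

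Consider the first piece. For fixed $\alpha'$, use the coordinates in
\[
g\,n(\alpha')=n(\alpha)a(e^{s-s'})\bar n(e^{2s'}v).
\]
They show that the density is at most a constant times
\[
Q^{-2}\sup_x\int|\psi(s'+x)\psi(s')|\de s'\le Q^{-2}\|\psi\|_2^2.
\]
This piece is supported in a fixed compact set, so it contributes $O(Q^{-2}\|\psi\|_2^2)$ to $\mathcal E(\Phi)$.

For each of the other pieces, fix $s$ and $s'$ and put $A=e^{s'-s}$. Then
\[
g_{21}=e^{s+s'}v,\qquad g_{11}=A+\alpha g_{21},\qquad g_{22}=A^{-1}-\alpha'g_{21}.
\]
In these coordinates, Haar measure is a multiple of $|g_{21}|\de\alpha\de g_{21}\de\alpha'$. So the density is $\psi(s)\psi(s')Q^{-2}V^{-1}$ times a function as in Lemma \ref{l:count}. After integration over $s$ and $s'$, the piece contributes $O(Q^{-2}V^{1/2}\|\psi\|_1^2)$. Summing over $V\ll Q^2$, we obtain
\[
\mathcal E(\Phi)\ll Q^{-2}\|\psi\|_2^2+Q^{-1}\|\psi\|_1^2.\qedhere
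\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{C} F. Cellarosi, Limiting curlicue measures for theta sums, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 466--497; arXiv:0905.1092.
\bibitem{CGO} F. Cellarosi, J. Griffin and T. Osman, Improved tail estimates for the distribution of quadratic Weyl sums, arXiv:2203.06274.
\bibitem{CM} F. Cellarosi and J. Marklof, Quadratic Weyl sums, automorphic functions and invariance principles, \emph{Proc. London Math. Soc.} 113 (2016), 775--828.
\bibitem{CO} F. Cellarosi and T. Osman, Heavy tailed and compactly supported distributions of quadratic Weyl sums with rational parameters, arXiv:2210.09838.
\bibitem{Dud69} R. M. Dudley, The speed of mean Glivenko--Cantelli convergence, \emph{Ann. Math. Statist.} 40 (1969), 40--50.
\bibitem{Dud} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.
\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, Density of integer points on affine homogeneous varieties, \emph{Duke Math. J.} 71 (1993), 143--179.
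\bibitem{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993), 181--209.
\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner, Asymptotic expansions of finite theta series, \emph{Acta Arith.} 32 (1977), 129--146.
\bibitem{FK} G. Forni and A. Kanigowski, Time-changes of Heisenberg nilflows, \emph{Ast\'erisque} 416 (2020), 253--299.
\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, Limit laws for Siegel theta sums, arXiv:2611.34514.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some problems of Diophantine approximation II, \emph{Acta Math.} 37 (1914), 193--238.
\bibitem{HT} R. Howe and E. C. Tan, \emph{Non-Abelian Harmonic Analysis}, Springer, 1992.
\bibitem{Hum} P. Humphries, Quantitative equidistribution on hyperbolic surfaces and arithmetic applications, arXiv:2512.15664.
\bibitem{JvH} W. B. Jurkat and J. W. van Horne, The proof of the central limit theorem for theta sums, \emph{Duke Math. J.} 48 (1981), 873--885.
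\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
\bibitem{KU} E. Kowalski and T. Untrau, Wasserstein metrics and quantitative equidistribution of exponential sums over finite fields, arXiv:2505.22059.
\bibitem{LV} G. Lion and M. Vergne, \emph{The Weil Representation, Maslov Index and Theta Series}, Birkh\"auser, 1980.
\bibitem{M} J. Marklof, Limit theorems for theta sums, \emph{Duke Math. J.} 97 (1999), 127--153.
\bibitem{Rat} M. Ratner, The rate of mixing for geodesic and horocycle flows, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 267--288.
\bibitem{Sar} P. Sarnak, Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series, \emph{Comm. Pure Appl. Math.} 34 (1981), 719--739.
\bibitem{Sel} A. Selberg, On the estimation of Fourier coefficients of modular forms, \emph{Proc. Sympos. Pure Math.} 8 (1965), 1--15.
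\bibitem{Str} A. Str\"ombergsson, On the uniform equidistribution of long closed horocycles, \emph{Duke Math. J.} 123 (2004), 507--547.
\end{thebibliography}

\end{document}
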